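\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\def\SA{\sphericalangle}
\def\kT{\bm{k}_T}
\def\RT{\bm{R}_T}
\def\sT{\bm{s}_T}
\def\PP{\bm{P}_\perp}
\def\q{\bm{q}}
\def\e{\bm{e}}
\newcommand{\Pn}[1]{\bm{P}_{#1\perp}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}

\begin{document}

\title{Dihadron fragmentation functions in the quark-jet model:\\ Exact sum over ranks and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the quark-jet model of polarized hadronization for all four leading-twist dihadron fragmentation functions (DiFFs), with an unlimited number of emissions and arbitrary splitting functions. The polarized DiFFs of this model were previously known analytically for two emissions, and otherwise from simulations with a particular input. The solution gives three sharp, input-independent bounds. (i) In any window of the pair mass, the $z^n$-weighted analyzing power of the $\pi^+\pi^-$ interference DiFF (IFF) is at most $1-r_n$, where $r_n$ is the ratio of the unfavored to the favored moment of the unpolarized fragmentation functions of direct pions. This bound allows for kaons and resonances and survives leading-order evolution. (ii) For a chain of pions, the weighted IFF lies between $2/(2+r_1)$ and $2(2-r_1)/3$ times the favored Collins moment. (iii) The weighted helicity-dependent DiFF of that chain is at most $(2-\sqrt3)/6\simeq0.045$ in units of the mean squared transverse momentum of one emission.
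\end{abstract}

\maketitle

\section{Introduction}
\label{SEC_INTRO}

The azimuthal orientation of a hadron pair in a jet measures the transverse spin of the parent quark~\cite{CHL,Bianconi}. The interference fragmentation function (IFF) that describes this effect is an input to the collinear extractions of the nucleon transversity~\cite{JAM} and to the spin-dependent energy correlators~\cite{Kang}. Like the other dihadron fragmentation functions (DiFFs), it has to be fitted to data, subject to positivity~\cite{BR}. COMPASS found that the dihadron and the single-hadron Collins asymmetries are closely related, which points to a common mechanism~\cite{COMPASS}. It is therefore useful to know what such a mechanism implies for the DiFFs regardless of how it is parametrized.

The quark-jet model of Field and Feynman~\cite{FF} is a natural setting for this question. Its integral equations for the unpolarized collinear DiFF go back to Ref.~\cite{FF} and were solved numerically in Ref.~\cite{Casey}. Bentz {\it et al.}~\cite{Bentz} included the quark spin and derived the integral equations for the single-hadron fragmentation functions (FFs). Matevosyan, Kotzinian and Thomas turned this into a Monte Carlo (MC) method~\cite{MKT_MC} and computed the helicity-dependent~\cite{MKT_L} and the transverse-spin-dependent~\cite{MKT_T} DiFFs. Reference~\cite{MKT_T} treats pions only, uses one set of splitting functions (SFs) based on the Nambu--Jona-Lasinio (NJL) model, and omits QCD evolution. Its main results are for $N_L=6$ emissions and its analytic expressions for $N_L=2$. The mismatch it found between the IFFs of lepton scattering and of $e^+e^-$ annihilation was later removed by correcting the $e^+e^-$ cross section~\cite{Revisited}. In a related recursive model, Artru~\cite{Artru} obtained analytic asymmetries for the first two ranks. He also found the geometric decay of the quark polarization, its negative transverse transfer in pseudoscalar emission, and the two-step origin of jet handedness. The sum over ranks in the resulting string+${}^3P_0$ model is again done by simulation~\cite{Kerbizi,Spinner}.

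Here we perform the sum over ranks in the quark-jet model exactly, for arbitrary SFs and with the full dependence on the pair mass. The method is the first-step decomposition of Refs.~\cite{FF,Bentz}, applied to polarized pairs. Our main results are the closed forms~(\ref{EQ_CLOSED}) and the sharp bounds~(\ref{EQ_BOUND}), (\ref{EQ_RATIO}) and~(\ref{EQ_GBOUND}), which to our knowledge are new.

Section~\ref{SEC_FORM} defines the DiFFs and the model, and Sec.~\ref{SEC_SUM} gives the solution. The bounds are derived in Sec.~\ref{SEC_RES}. We check the formulas in Sec.~\ref{SEC_VAL} and conclude in Sec.~\ref{SEC_CONC}.

\section{Formalism}
\label{SEC_FORM}

\subsection{Kinematics and definitions}

Let the hadrons $h_1,h_2$ have masses $M_i$, light-cone momentum fractions $z_i$, and transverse momenta $\Pn{i}$ relative to a quark with polarization $\bm s=(\sT,s_L)$. The pair variables are
\begin{equation}
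z=z_1+z_2,\quad \xi=\frac{z_1}{z},\quad \PP=\Pn1+\Pn2=-z\kT,\quad \RT=(1-\xi)\Pn1-\xi\Pn2 .
\end{equation}
The pair mass is fixed by $\xi(1-\xi)M_h^2=R_T^2+(1-\xi)M_1^2+\xi M_2^2$. We write $\bm a\wedge\bm b=(\bm a\times\bm b)\cdot\hat{\bm z}$ and $\e=\hat{\bm z}\times\sT$. Then
\begin{equation}
\label{EQ_WEDGE}
\sT\wedge\bm a=\e\cdot\bm a,\qquad \bm a\wedge\e=\bm a\cdot\sT,\qquad \Pn1\wedge\Pn2=\RT\wedge\PP .
\end{equation}

The number density of pairs is~\cite{Bianconi,MKT_T}
\begin{equation}
\label{EQ_F}
F=D_1+s_L\frac{\RT\wedge\kT}{M_1M_2}\,G_1^\perp+\frac{\sT\wedge\RT}{M_1+M_2}\,H_1^\SA+\frac{\sT\wedge\kT}{M_1+M_2}\,H_1^\perp ,
\end{equation}
where the DiFFs depend on $z,\xi,k_T^2,R_T^2$ and $\kT\cdot\RT$. We normalize $F$ to the measure $dz\,d\xi\,d^2\RT\,d^2\PP$. The density per $d^2\kT$ is $z^2F$.

With $\langle W\rangle_F=\int d^2\PP\int\frac{d\varphi_R}{2\pi}\,WF$ and $\hat{\bm R}=\RT/R_T$, we define four functions of $z,\xi,R_T$ by
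\begin{equation}
\label{EQ_MOM}
\langle1\rangle_F=D,\qquad \langle2\hat{\bm R}\rangle_F=H\e,\qquad \langle\PP\rangle_F=J\e,\qquad \langle\hat{\bm R}\wedge\PP\rangle_F=G\,s_L .
\end{equation}
Explicitly, $D=\int d^2\PP\,D_1$ and
\begin{align}
H&=\frac1{M_1+M_2}\int d^2\PP\,\big[R_TH_1^\SA+(\hat{\bm R}\cdot\kT)H_1^\perp\big],\\
J&=\frac{-z}{2(M_1+M_2)}\int d^2\PP\,\big[(\RT\cdot\kT)H_1^\SA+k_T^2H_1^\perp\big],\\
G&=\frac{-zR_T}{M_1M_2}\int d^2\PP\,(\hat{\bm R}\wedge\kT)^2\,G_1^\perp .
\end{align}
The function $H$ is the combination called $H_1^{\SA,SIDIS}$ in Ref.~\cite{MKT_T}, which is the physical IFF in both processes~\cite{Revisited}. Its analyzing power is $H/D$, and positivity gives $|H|\le D$. The function $J$ is the Collins moment of the pair. Up to normalization, $G$ is the moment of $G_1^\perp$ that is accessible in weighted asymmetries~\cite{MKT_G,Revisited}.

\subsection{The elementary emission}

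In one step, a quark of flavor $a$ emits hadrons with total transverse momentum $\q$. It leaves a quark of flavor $b$ with momentum fraction $\eta$ and transverse momentum $-\q$. The step has probability density $\alpha$, and the remnant has polarization $\bm\beta/\alpha$, where~\cite{Bentz,MKT_MC}
\begin{align}
\alpha&=\hat D+(\sT\wedge\q)\hat H^\perp,\qquad\qquad \beta_L=s_L\hat G_L+(\q\cdot\sT)\hat H_L^\perp,\nonumber\\
\bm\beta_T&=(\q\times\hat{\bm z})\hat D_T^\perp+s_L\,\q\,\hat G_T+\sT\hat H_T+\q\,(\q\cdot\sT)\hat H_T^\perp .
\label{EQ_SF}
\end{align}
The eight SFs depend on $a,b,\eta,q^2$, and we have absorbed the mass denominators into them. They must satisfy $|\bm\beta|\le\alpha$ for $|\bm s|\le1$, as well as the positivity bounds of Ref.~\cite{BBHM} [Eqs.~(25) and (27) of Ref.~\cite{MKT_MC}],
\begin{equation}
\label{EQ_POS}
\big|\hat H_T+\tfrac12q^2\hat H_T^\perp\big|\le\tfrac12(\hat D+\hat G_L),\qquad
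q^2\big[(\hat H^\perp)^2+\hat G_T^2\big]\le\hat D^2-\hat G_L^2 .
\end{equation}

Any expectation value in the jet of the remnant has the form $O(\bm s)=O_0+\bm O\cdot\bm s$. The preceding step acts on it by the linear map
\begin{equation}
\label{EQ_K}
K_{ab}(\eta,\q)[O]=\alpha\,O(\bm\beta/\alpha)=\alpha\,O_0+\bm\beta\cdot\bm O ,
\end{equation}
which preserves positivity. We shall need five flavor matrices that depend on $\eta$ only,
\begin{equation}
(f,\,g,\,t,\,c,\,w)=\int d^2\q\,\big(\hat D,\ \hat G_L,\ \hat H_T+\tfrac12q^2\hat H_T^\perp,\ \tfrac12q^2\hat H^\perp,\ \tfrac12q^2\hat G_T\big).
\end{equation}
Their elements obey $|g|,|t|\le f$. Averaging \Eq{EQ_SF} over the azimuth of $\q$ gives
\begin{gather}
\int d^2\q\,K[1]=f,\qquad\int d^2\q\,K[s_L]=g\,s_L,\qquad\int d^2\q\,K[\e]=t\,\e,\nonumber\\
\int d^2\q\ \q\,K[1]=c\,\e,\qquad\int d^2\q\,K[\q\cdot\sT]=2w\,s_L .
\label{EQ_RULES}
\end{gather}
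The normalization is $\sum_b\int d\eta\,f_{ab}=1$. We assume that $\sum_bf_{ab}(\eta)\le\Lambda$ for some constant $\Lambda$, and that the transverse momenta in a step have finite second moments. Delta functions in $\q$ are allowed.

We consider two versions of the model. In the {\it general chain} the flavors are $u,d,s$, and a step emits a cluster with a bounded number of final hadrons. The distribution inside the cluster is arbitrary and may depend on the quark spins. This covers kaons, resonance decays, and interference between partial waves within a cluster. We impose parity, charge conjugation and isospin symmetry. A cluster emitted between $u$ and $d$ quarks is an isoscalar or an isovector, and the two do not interfere once the cluster is summed over. Hence $K_{uu}=K_{dd}=K_S+\frac13K_V$ and $K_{ud}=K_{du}=\frac23K_V$, with positive maps $K_S$ and $K_V$. It follows that
\begin{equation}
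\label{EQ_ISO}
|t_{uu}-t_{ud}|=\big|t_S-\tfrac13t_V\big|\le f_S+\tfrac13f_V=f_{uu}.
\end{equation}

The {\it pion chain} is the model of Ref.~\cite{MKT_T} with arbitrary SFs. The flavors are $u,d$ and each step emits one pion, so that $K_{uu}=\frac13K$ and $K_{ud}=\frac23K$. The functions $f,g,t,c,w$ then refer to $K$, with $\int d\eta\,f=1$.

The parity-conserving amplitude for the emission of a pseudoscalar is $\sigma_z[A+B\,\bm\sigma\cdot(\hat\q\times\hat{\bm z})]$, as in Ref.~\cite{Artru}. It gives
\begin{equation}
\label{EQ_AB}
\hat D=|A|^2+|B|^2,\quad\hat G_L=|A|^2-|B|^2,\quad\hat H_T+\tfrac12q^2\hat H_T^\perp=-|A|^2,\quad q(\hat H^\perp+i\hat G_T)=2AB^* .
\end{equation}
Every such amplitude satisfies the positivity conditions and has $t\le0$. The input of Refs.~\cite{MKT_MC,MKT_T} also has $t\le0$, since its $\hat H_T$ and $\hat H_T^\perp$ come from tree-level pion emission.

\section{Summing the DiFFs over all ranks}
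\label{SEC_SUM}

\subsection{Unintegrated DiFFs}

A hadron with momentum $(y,\PP')$ relative to the remnant has momentum $(\eta y,\PP'-y\q)$ relative to the parent quark. If both members of a pair come from the remnant, then
\begin{equation}
\label{EQ_BOOST}
z=\eta z',\qquad\PP=\PP'-z'\q,\qquad\xi=\xi',\qquad\RT=\RT' .
\end{equation}
The recoil cancels in $\RT$. Thus the earlier emissions act on a pair exactly as on a single hadron, with $\xi$ and $\RT$ as fixed labels. In both cases the action is
\begin{equation}
\label{EQ_OP}
(\cK O)_a(z,\PP)=\sum_b\int_z^1\frac{d\eta}{\eta}\int d^2\q\ K_{ab}(\eta,\q)\Big[O_b\Big(\frac z\eta,\PP+\frac z\eta\q\Big)\Big].
\end{equation}

Let $K^h_{ab}(\eta,\q;z,\PP)$ be the map~(\ref{EQ_K}) weighted with the number density of $h$ in the cluster. The density of hadrons from the first step is $S^h_a=\sum_b\int d\eta\,d^2\q\,K^h_{ab}[1]$. Let $F^h$ be the full single-hadron density. The pairs with at least one member in the first cluster have the density
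\begin{equation}
\label{EQ_S}
S_a=S_a^{\rm in}+z\sum_b\int\frac{d\eta}{\eta}\,d^2\q\,\Big\{K^{h_1}_{ab}(\eta,\q;z_1,\Pn1)\Big[F_b^{h_2}\Big(\frac{z_2}\eta,\Pn2+\frac{z_2}\eta\q\Big)\Big]+(1\leftrightarrow2)\Big\}.
\end{equation}
Here $S^{\rm in}$ counts the pairs inside that cluster, and the factor $z$ comes from $dz_1dz_2=z\,dz\,d\xi$. For $u\to\pi^+\pi^-$ in the pion chain this reduces to
\begin{equation}
\label{EQ_SPI}
S_u=\frac{2z}{3\eta}\,K(\eta,\Pn1)\big[F_d^{\pi^-}(y,\Pn2+y\Pn1)\big],\qquad\eta=1-z_1,\quad y=\frac{z_2}\eta .
\end{equation}

All other hadrons and pairs belong to the jet of the remnant. For $N_L=L$ emissions we therefore have
\begin{equation}
\label{EQ_REC}
F^h_L=S^h+\cK F^h_{L-1},\qquad F_L=S[F^h_{L-1}]+\cK F_{L-1},\qquad F^h_0=F_0=0 .
\end{equation}
Every term is nonnegative, so the limit $L\to\infty$ is monotone and gives
\begin{equation}
\label{EQ_SOL}
F^h=\sum_{j=0}^\infty\cK^jS^h,\qquad F=\sum_{j=0}^\infty\cK^jS[F^h].
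\end{equation}
The four unintegrated DiFFs are the coefficients of the spin structures~(\ref{EQ_F}) in this expression.

The convergence is factorial. Let $x_j=\eta_1\cdots\eta_j$. A jet contains at most $z_0^{-2}$ pairs with $z_{1,2}\ge z_0$, and stopping after $L$ steps can lose one of them only if $x_L\ge z_0$. The variables $-\ln\eta_j$ have a joint density bounded by $\Lambda^L$. The condition $x_L\ge z_0$ confines them to a simplex of volume $\ln^L(1/z_0)/L!$. Hence, for any polarization,
\begin{equation}
\label{EQ_ERR}
\int_{z_{1,2}\ge z_0}|F-F_L|\ \le\ \frac{[\Lambda\ln(1/z_0)]^L}{z_0^2\,L!}.
\end{equation}

\subsection{Collinear DiFFs at fixed pair mass}

We now take the moments~(\ref{EQ_MOM}) of $F=S+\cK F$. By \Eq{EQ_BOOST}, the four weights become $1$, $2\hat{\bm R}$, $\PP'-z'\q$ and $\hat{\bm R}\wedge\PP'+z'\q\wedge\hat{\bm R}$. Their averages in the jet of the remnant are
\begin{equation}
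D,\qquad H\e,\qquad J\e-z'D\,\q,\qquad G\,s_L+\tfrac12z'H\,\q\cdot\sT .
\end{equation}
Applying \Eq{EQ_RULES}, we find a closed triangular system that holds at each $\xi$ and $R_T$:
\begin{align}
D&=S_D+f\otimes D,& J&=S_J+t\otimes J-c\otimes(zD),\nonumber\\
H&=S_H+t\otimes H,& G&=S_G+g\otimes G+w\otimes(zH).
\label{EQ_SYS}
\end{align}
Here $(f\otimes D)(z)=\int_z^1\frac{d\eta}\eta f(\eta)D(z/\eta)$ includes the flavor sum, and $S_D,\dots,S_G$ are the moments~(\ref{EQ_MOM}) of $S$. Since $\int d^2\PP\,S=S_D+S_H\,\sT\wedge\hat{\bm R}$ is itself a number density,
\begin{equation}
\label{EQ_SPOS}
|S_H|\le S_D .
\end{equation}

Let $0\le\Theta(\xi,R_T)\le1$ be an acceptance that is symmetric under $\xi\to1-\xi$ and vanishes outside some interval $[\xi_0,1-\xi_0]$ with $\xi_0>0$. For two pions, any bounded window in $M_h$ is of this type, because $\xi(1-\xi)\ge m_\pi^2/M_h^2$. For $n>0$ we define
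\begin{equation}
\tilde D(n)=\int dz\,z^n\int d\xi\,d^2\RT\,\Theta\,D,\qquad\tilde f(n)=\int d\eta\,\eta^nf(\eta),
\end{equation}
and likewise for the other functions.

These moments are finite. An accepted pair whose later member is emitted in step $j$ has $z\le x_{j-1}/\xi_0$, and the mean of any positive power of $x_j$ falls geometrically with $j$. The number of such pairs and their root-mean-square $P_\perp$ grow at most polynomially. The row sums of $\tilde f(n)$ are less than one, so \Eq{EQ_SYS} has the solution
\begin{align}
\tilde D&=(1-\tilde f)^{-1}\tilde S_D,&\tilde J&=(1-\tilde t)^{-1}\big[\tilde S_J-\tilde c\,\tilde D(n+1)\big],\nonumber\\
\tilde H&=(1-\tilde t)^{-1}\tilde S_H,&\tilde G&=(1-\tilde g)^{-1}\big[\tilde S_G+\tilde w\,\tilde H(n+1)\big],
\label{EQ_MELLIN}
\end{align}
where all omitted arguments equal $n$.

\section{The quark-jet model results}
\label{SEC_RES}

From now on $h_1=\pi^+$ and $h_2=\pi^-$.

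\subsection{Bound on the analyzing power}

We first work in the general chain. Call a pion direct if it is the only hadron emitted in its step. In the pion chain all pions are direct. Let $D^{\rm fav}$ and $D^{\rm unf}$ be the unpolarized collinear FFs of a $u$ quark into direct $\pi^+$ and $\pi^-$, and set
\begin{equation}
r_n=\frac{\int dz\,z^nD^{\rm unf}(z)}{\int dz\,z^nD^{\rm fav}(z)} .
\end{equation}

The model supplies the light-quark functions at a scale $\mu_0$, where those of the gluon and the heavy quarks are taken to vanish. We evolve to $\mu\ge\mu_0$ at leading order with fixed $n_f$. At fixed $\xi$ and $R_T$, $D$ obeys the same homogeneous equations as a single-hadron FF, while $H$ evolves with the transversity kernel $P_{qq}(x)-C_F(1-x)$~\cite{Ceccopieri}. Let $E$ be the unpolarized evolution matrix of the $n$th moments among the light quarks and antiquarks. Its elements are nonnegative, since the off-diagonal evolution kernels are. Its nonsinglet eigenvalue $E_{NS}$ and the transversity factor $E_T$ are related by
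\begin{equation}
\label{EQ_ET}
\frac{E_T}{E_{NS}}=\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{\gamma_n},\qquad\gamma_n=\frac{2C_F}{\beta_0(n+1)(n+2)},\qquad\beta_0=11-\tfrac23n_f .
\end{equation}

Both charge conjugation and the isospin rotation $u\leftrightarrow d$ exchange the two pions, which sends $(\xi,\RT)$ to $(1-\xi,-\RT)$. Because $\Theta$ is symmetric, $\tilde S_D$ has a common value $\Sigma$ for $u,d,\bar u,\bar d$. For the same reason $\tilde H_d=-\tilde H_u$ and $\tilde H_s=0$. Put $\phi=\tilde f_{uu}$ and $\chi=\tilde f_{ud}$. Equations~(\ref{EQ_ISO}), (\ref{EQ_SPOS}) and (\ref{EQ_MELLIN}) give
\begin{equation}
\label{EQ_HUP}
|\tilde H_u(\mu)|=\frac{E_T\,|\tilde S_{H,u}|}{1-\tilde t_{uu}+\tilde t_{ud}}\le\frac{E_T\,\Sigma}{1-\phi}.
\end{equation}

All unpolarized moments at the scale $\mu$ are obtained from their first-step terms by the same nonnegative matrix, $U=E(1-\tilde f)^{-1}$. Let $U_+=U_{uu}+U_{u\bar d}$ and $U_-=U_{ud}+U_{u\bar u}$. A direct $\pi^+$ is emitted by $u$ or $\bar d$, and a direct $\pi^-$ by $d$ or $\bar u$, always with the same spectrum. Dropping the nonnegative strange terms from $\tilde D_u$, we have
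\begin{equation}
\label{EQ_DLOW}
r_n(\mu)=\frac{U_-}{U_+},\qquad\tilde D_u(\mu)\ge(U_++U_-)\,\Sigma .
\end{equation}
The spectrum cancels in $r_n$, so any other directly emitted isovector meson gives the same ratio.

It remains to eliminate $\phi$. Consider the flavor vector equal to $+1$ for $u,\bar d$, to $-1$ for $d,\bar u$, and to $0$ for $s,\bar s$. It is an eigenvector of $\tilde f$ with eigenvalue $\phi-\chi$, and of $E$ with eigenvalue $E_{NS}$. Therefore
\begin{equation}
U_+-U_-=\frac{E_{NS}}{1-\phi+\chi}.
\end{equation}
The $ud$ and $u\bar u$ elements of $U(1-\tilde f)=E$ are nonnegative. This implies $(1-\phi)U_{ud}\ge\chi U_{uu}$ and $(1-\phi)U_{u\bar u}\ge\chi U_{u\bar d}$, whose sum is $(1-\phi)U_-\ge\chi U_+$. Consequently
\begin{equation}
\frac{E_{NS}}{1-\phi}=(U_+-U_-)\Big(1+\frac\chi{1-\phi}\Big)\le(U_+-U_-)\Big(1+\frac{U_-}{U_+}\Big)=(1-r_n)(U_++U_-).
\end{equation}
Inserting this into \Eq{EQ_HUP} and using \Eq{EQ_DLOW}, we obtain our first result:
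\begin{equation}
\label{EQ_BOUND}
\boxed{\ \frac{|\tilde H_u(n;\mu)|}{\tilde D_u(n;\mu)}\ \le\ \left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{\gamma_n}\big[1-r_n(\mu)\big]\ \le\ 1-r_n(\mu).\ }
\end{equation}
It holds in every general chain, for all $n>0$, all $\mu\ge\mu_0$ and every acceptance $\Theta$. The last form contains neither the SFs nor the model scale. For example, $r_n=0.6$ limits the analyzing power to $0.4$ in every mass window, including one that contains the $\rho$ peak.

In the pion chain at $\mu_0$ the bound also holds point by point in $z$. There $D^{\rm unf}=\frac13f\otimes D^{\rm unf}+\frac23f\otimes D^{\rm fav}$, so that
\begin{equation}
\label{EQ_RKER}
D^{\rm unf}=r\otimes D^{\rm fav},\qquad r=2\sum_{j\ge1}(f/3)^{\otimes j},\qquad r_n=\frac{2\tilde f(n)}{3-\tilde f(n)} .
\end{equation}
After integration with $\Theta$, \Eq{EQ_SYS} reads $H=S_H-\frac13t\otimes H$ and $S_D=D-f\otimes D$. Iterating the first relation and using \Eq{EQ_SPOS} gives
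\begin{equation}
|H|\le\sum_{j\ge0}(f/3)^{\otimes j}\otimes(D-f\otimes D)=D-r\otimes D .
\end{equation}

\subsection{Sharpness of the bound}

We show that the constant $1-r_n$ cannot be lowered, even for the pion chain with any prescribed $f(\eta)$. Take $\mu=\mu_0$ and use the amplitudes of \Eq{EQ_AB}. Independently of $\eta$, let a step be soft with probability $1-\varepsilon$, meaning $\q=0$ and $B=0$. Otherwise let it be hard, meaning $|\q|=q_0$ and $A=B$. Then $t=-(1-\varepsilon/2)f$, and the azimuth of a hard step is distributed as $1+\sT\wedge\hat\q$. We accept the pairs with $\xi_0\le\xi\le1-\xi_0$ and $R_T>q_0\max(\xi,1-\xi)$.

A pair counted in $S_u$ has its $\pi^+$ at rank 1 and its $\pi^-$ at some rank $j$. The hadron of rank $j$ has transverse momentum $\q_j-\sum_{l<j}(z_2/x_l)\q_l$, so
\begin{equation}
\RT=\frac{1-\xi}{\eta_1}\,\q_1+\xi\sum_{1<l<j}\frac{z_2}{x_l}\,\q_l-\xi\,\q_j,\qquad z_2\le x_l .
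\end{equation}
Chains with two or more hard steps among the first $j$ contribute at most $\varepsilon^2\xi_0^{-n}\sum_jj^2\tilde f(n)^{j-1}=O(\varepsilon^2)$ to $\tilde S_D$ and $|\tilde S_H|$. If there is no hard step, or a single one that is not the first, then $R_T\le\xi q_0$ and the pair is rejected. If only the first step is hard, then $\hat{\bm R}=\hat\q_1$, and the contributions to $\tilde S_H$ and $\tilde S_D$ are equal.

This last contribution is of order $\varepsilon$ and does not vanish for small enough $\xi_0$. Indeed, for $j=2$ the cut on $R_T$ reduces to $\eta_2<\eta_1$, which has probability $1/2$. Hence $\tilde S_H/\tilde S_D\to1$ as $\varepsilon\to0$, and
\begin{equation}
\frac{\tilde H_u}{\tilde D_u}=\frac{1-\tilde f}{1+\tilde t/3}\,\frac{\tilde S_H}{\tilde S_D}\ \longrightarrow\ \frac{1-\tilde f}{1-\tilde f/3}=1-r_n .
\end{equation}

\subsection{Weighted DiFFs in closed form}

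In the rest of this section we consider the pion chain at the model scale, starting from a $u$ quark. We abbreviate $f_n=\tilde f(n)$, $t_n=\tilde t(n)$, and so on, and write $m=f_1$. The Collins moment $C(z)$ is defined by $\int d^2\PP\,\PP F^h=C(z)\,\e$. With angular brackets now denoting the average over jets, we set
\begin{equation}
\label{EQ_WDEF}
\Big\langle\sum_{\pi^+}z^n\PP\Big\rangle=\cC_n\,\e,\qquad
\Big\langle\sum_{\pi^+\pi^-}z^{n+1}\RT\Big\rangle=\cH_n\,\e,\qquad
\Big\langle\sum_{\pi^+\pi^-}z^n\,\Pn1\wedge\Pn2\Big\rangle=\cG_n\,s_L .
\end{equation}
Thus $\cH_n$ and $\cG_n$ are the integrals of $\frac12z^{n+1}R_TH$ and $z^nR_TG$ over $z,\xi,\RT$, with no cuts. Since $z\RT=z_1z_2(\Pn1/z_1-\Pn2/z_2)$, the quantity $\cH_0$ is the angular dipole moment of the $\pi^+\pi^-$ energy correlator. Likewise, $\cC_0$ is that of the $\pi^+$ energy flow.

The flavor matrix of the pion chain has the eigenvalues $\lambda=1$ and $\lambda=-\frac13$. The favored and unfavored densities are $\frac13[F^{(1)}\pm F^{(-1/3)}]$, where $F^{(\lambda)}$ solves the flavorless single-hadron equation with $K$ replaced by $\lambda K$ in \Eq{EQ_OP}. The steps that led to \Eq{EQ_SYS} give the moments of the equations of Ref.~\cite{Bentz},
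\begin{equation}
\label{EQ_SINGLE}
D^{(\lambda)}=f(1-z)+\lambda f\otimes D^{(\lambda)},\qquad
C^{(\lambda)}=c(1-z)+\lambda\,t\otimes C^{(\lambda)}-\lambda\,c\otimes(zD^{(\lambda)}).
\end{equation}
Their solutions are
\begin{equation}
\label{EQ_SINGLEM}
\tilde D^{(\lambda)}(n)=\frac{\int d\eta\,(1-\eta)^nf}{1-\lambda f_n},\qquad
\tilde C^{(\lambda)}(n)=\frac{\int d\eta\,(1-\eta)^nc-\lambda c_n\tilde D^{(\lambda)}(n+1)}{1-\lambda t_n}.
\end{equation}

In the first-step term~(\ref{EQ_SPI}) we have $\Pn1=\q$, $\Pn2=\PP'-y\q$ and $z=1-\eta+\eta y$. The weights in \Eq{EQ_WDEF} then involve
\begin{equation}
z\RT=y\,\q-(1-\eta)\PP',\qquad\Pn1\wedge\Pn2=\q\wedge\PP' ,
\end{equation}
and the transverse integrals follow from \Eq{EQ_RULES}. Both weights are odd under the exchange of the pions, so the flavor eigenvalue in \Eq{EQ_SYS} is $-\frac13$. We obtain
\begin{align}
\cH_n&=\frac2{3+t_{n+1}}\int_0^1d\eta\int_0^1dy\,(1-\eta+\eta y)^n\big[c(\eta)\,yD^{\rm fav}(y)-(1-\eta)\,t(\eta)\,C^{\rm fav}(y)\big],
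\label{EQ_HN}\\
\cG_n&=\frac2{3+g_n}\Big[2\int_0^1d\eta\int_0^1dy\,(1-\eta+\eta y)^n\,w(\eta)\,C^{\rm fav}(y)-w_n\cH_n\Big].
\label{EQ_GN}
\end{align}
These moments determine the whole $z$ dependence of the weighted DiFFs. For integer $n$, the binomial theorem and \Eq{EQ_SINGLEM} make them rational functions of the moments of the SFs.

The limit $N_L\to\infty$ exists even at $n=0$. If $c$ vanishes identically, all three quantities in \Eq{EQ_WDEF} are zero for every $N_L$. Otherwise \Eq{EQ_POS} gives $g<f$, and hence $|t|<f$, wherever $c\ne0$. Thus $\int d\eta\,|t|<1$. The recursions in $N_L$ for $zD^{(\lambda)}$, for $C^{(\lambda)}$, and for the two weighted pair densities are then successive contractions in $L^1(dz)$. Their constants are at most $m$, $\int d\eta\,|t|$ and $\frac13$, respectively.

At $n=0$, \Eq{EQ_SINGLEM} gives
\begin{equation}
\tilde C^{(\lambda)}(0)=\frac{(1-\lambda)\,c_0}{(1-\lambda m)(1-\lambda t_0)},\qquad
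Z\equiv\int dy\,yD^{\rm fav}=\frac{2(3-m)}{3(3+m)} .
\end{equation}
The zero at $\lambda=1$ is the Sch\"afer--Teryaev sum rule, established for this model in Ref.~\cite{Bentz}. Equations~(\ref{EQ_HN}) and (\ref{EQ_GN}) become $\cH_0=2[c_0Z-(t_0-t_1)\cC_0]/(3+t_1)$ and $\cG_0=2w_0(2\cC_0-\cH_0)/(3+g_0)$. Substitution yields
\begin{equation}
\label{EQ_CLOSED}
\boxed{\ \cC_0=\frac{4c_0}{(3+m)(3+t_0)},\qquad\cH_0=2\cC_0-\frac{4c_0}{3(3+t_1)},\qquad\cG_0=\frac{8c_0w_0}{3(3+g_0)(3+t_1)}.\ }
\end{equation}

\subsection{The IFF and the Collins function}

For $c_0\neq0$ the elementary Collins function cancels in the ratio
\begin{equation}
\label{EQ_RAT}
\frac{\cH_0}{\cC_0}=1-\frac m3+\frac{(3+m)(t_1-t_0)}{3(3+t_1)} .
\end{equation}
If $-f\le t\le0$, as for pseudoscalar emission, then $0\le t_1-t_0\le1-m$ and $t_1\ge-m$. The last term therefore lies between $0$ and $(3+m)(1-m)/[3(3-m)]$. By \Eq{EQ_RKER}, $m=3r_1/(2+r_1)$, where $r_1$ is the ratio of the momenta carried by the $\pi^-$ and the $\pi^+$. This gives our second result:
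\begin{equation}
\label{EQ_RATIO}
\boxed{\ \frac23<\frac2{2+r_1}\le\frac{\cH_0}{\cC_0}\le\frac{2(2-r_1)}3<\frac43 .\ }
\end{equation}
For $r_1=\frac12$, for instance, the weighted IFF is between $0.8$ and $1$ times the Collins moment. If $t$ may have either sign, then $|t_1-t_0|\le1-m$, and the lower limit becomes $4/(2+r_1)-2(2-r_1)/3\ge4(\sqrt6-2)/3>0.59$. The two moments thus always have the same sign.

To see that \Eq{EQ_RATIO} is sharp, take any $f$ and fix $|\q|=\kappa$. In \Eq{EQ_AB} choose $A:B=\sqrt p:\sqrt{1-p}\,e^{-i\theta}$, with constant $p$ and $\theta$. Then
\begin{equation}
\label{EQ_FAMILY}
t=-pf,\qquad g=(2p-1)f,\qquad c+iw=\kappa\sqrt{p(1-p)}\,e^{i\theta}f .
\end{equation}
For $\theta=0$ and $0<p<1$, the ratio~(\ref{EQ_RAT}) takes every value strictly between the two limits.

\subsection{The helicity-dependent DiFF}

For arbitrary SFs, let $\kappa^2=\int d\eta\,d^2\q\,q^2\hat D$, and let $p=(1+g_0)/2$ be the probability that a step preserves the helicity. The first inequality in \Eq{EQ_POS} gives $|t_1|\le p$. The second, with two applications of the Cauchy--Schwarz inequality, gives
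\begin{equation}
\sqrt{c_0^2+w_0^2}\le\frac12\int d\eta\,d^2\q\ q\sqrt{\hat D^2-\hat G_L^2}\le\frac\kappa2\Big(1-\int d\eta\,d^2\q\,\frac{\hat G_L^2}{\hat D}\Big)^{1/2}\le\frac\kappa2\sqrt{1-g_0^2}.
\end{equation}
Hence $2|c_0w_0|\le\kappa^2p(1-p)$, and \Eq{EQ_CLOSED} implies
\begin{equation}
|\cG_0|\le\frac{2\kappa^2}3\,\frac{p(1-p)}{(1+p)(3-p)} .
\end{equation}
The identity $(2-\sqrt3)(1+p)(3-p)-4p(1-p)=(2+\sqrt3)(p+3-2\sqrt3)^2$ shows that the last fraction is at most $(2-\sqrt3)/4$. Our third result is therefore
\begin{equation}
\label{EQ_GBOUND}
\boxed{\ |\cG_0|\le\frac{2-\sqrt3}6\,\kappa^2\simeq0.045\,\kappa^2 .\ }
\end{equation}
The family~(\ref{EQ_FAMILY}) with $\theta=\pi/4$ and $p=2\sqrt3-3$ approaches this value as $m\to1$, so the constant is optimal.

For two emissions, \Eq{EQ_RULES} gives $\cG_0^{(2)}=\frac89c_0w_0$. Since $3\le(1+p)(3+t_1)\le8$, for $c_0w_0\ne0$ we find
\begin{equation}
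\frac3{16}\le\frac{\cG_0}{\cG_0^{(2)}}=\frac3{2(1+p)(3+t_1)}\le\frac12 .
\end{equation}
The higher ranks always cancel at least half of the two-step handedness, and they never reverse its sign. A cancellation between ranks was seen numerically, for another moment of $G_1^\perp$, in Ref.~\cite{MKT_L}.

\section{Validation of the results}
\label{SEC_VAL}

We first compare with the known expressions for $N_L=2$. In \Eq{EQ_SPI}, replace $F_d^{\pi^-}$ by the elementary density $\hat D^h+(\bm p_2\wedge\sT)\hat H^{\perp h}$. The momenta are
\begin{equation}
\q=\RT-z\xi\kT,\qquad\bm p_2=\Pn2+y\Pn1=-\frac{(1-z)\RT+z(1-\xi)\kT}\eta,\qquad\eta=1-z\xi .
\end{equation}
We use $\bm p_2\wedge\q=z\,\RT\wedge\kT$ and the identity $(\RT\wedge\kT)(\q\cdot\sT)=(\q\cdot\RT)\,\sT\wedge\kT-(\q\cdot\kT)\,\sT\wedge\RT$. The coefficients of $\sT\wedge\RT$ and $\sT\wedge\kT$ in $K[F_d^{\pi^-}]$ are then, respectively,
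\begin{gather}
\hat H^\perp\hat D^h+\Big[\frac{1-z}\eta\hat H_T-z(\q\cdot\kT)\hat H_T^\perp\Big]\hat H^{\perp h},\\
-z\xi\,\hat H^\perp\hat D^h+z\Big[\frac{1-\xi}\eta\hat H_T+(\q\cdot\RT)\hat H_T^\perp\Big]\hat H^{\perp h}.
\end{gather}
With the factor $z^3/\eta$ for a density per $d^2\kT$, and the flavor weight absorbed into the SFs, these are the two-emission results for $H_1^\SA$ and $H_1^\perp$ of Ref.~\cite{MKT_T}.

Next we check \Eq{EQ_CLOSED} by summing rank by rank in two opposite limits. In the pion chain the charges are independent of the momenta, and \Eq{EQ_RULES} gives
\begin{equation}
\langle\q_j\rangle=c_0t_0^{j-1}\e,\qquad\langle\q_l\wedge\q_j\rangle=2c_0w_0\,g_0^{l-1}t_0^{j-l-1}s_L\quad(l<j).
\end{equation}

For $m\to0$ the first pion takes all the momentum, and it is a $\pi^+$ with probability $\frac23$. The pion of rank $j\ge2$ is then a $\pi^-$ with probability $\frac13[1+(-\frac13)^{j-2}]$, and the pair has $z\RT=\q_{j-1}-\q_j$. Therefore
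\begin{equation}
\cH_0=\frac29\,c_0(1-t_0)\sum_{k\ge0}t_0^k\big[1+(-\tfrac13)^k\big]=\frac{4c_0(3-t_0)}{9(3+t_0)} ,
\end{equation}
which is \Eq{EQ_CLOSED} at $m=t_1=0$.

For $m\to1$ each recoil is shared equally among the three pion charges. The total transverse momentum of the $\pi^\pm$ is then $\sum_l\nu_l^\pm\q_l$, where $\nu_l^\pm=\frac23$ if the pion of rank $l$ is a $\pi^\pm$ and $\nu_l^\pm=-\frac13$ otherwise. The flavor chain gives $\langle\nu_l^+\nu_j^--\nu_l^-\nu_j^+\rangle=\frac4{27}(-\frac13)^{j-2}$ for $l<j$. Hence
\begin{equation}
\cG_0=\frac8{27}\,c_0w_0\sum_{l<j}\Big(-\frac{g_0}3\Big)^{l-1}\Big(-\frac{t_0}3\Big)^{j-l-1}=\frac{8c_0w_0}{3(3+g_0)(3+t_0)} ,
\end{equation}
which is \Eq{EQ_CLOSED} at $t_1=t_0$.

\section{Conclusions}
\label{SEC_CONC}

We have summed the four leading-twist DiFFs of the quark-jet model over all ranks. The solution is \Eq{EQ_SOL}, and \Eq{EQ_ERR} bounds the error of any simulation with finite $N_L$. Because the recoil of earlier emissions cancels in $\RT$, the collinear DiFFs obey the triangular system~(\ref{EQ_SYS}) at every pair mass.

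The solution replaces numerical observations for one input by bounds that hold for all inputs. The $\pi^+\pi^-$ analyzing power is limited by a ratio of unpolarized single-hadron FFs, \Eq{EQ_BOUND}. This strengthens the positivity bound, and it covers the kaons, resonances and QCD evolution that were left out of Ref.~\cite{MKT_T}. For the pion chain, the Collins moment fixes the weighted IFF within the range~(\ref{EQ_RATIO}), and the weighted helicity-dependent DiFF is necessarily small, \Eq{EQ_GBOUND}. None of the three bounds can be improved within its class of models.

These are statements about the quark-jet model and not about QCD in general. Our derivation does not cover string models, whose recoil differs from \Eq{EQ_BOOST}. When resonances are present, $r_n$ refers to directly emitted mesons, so decay products must be removed before \Eq{EQ_BOUND} is compared with data. Equations~(\ref{EQ_RATIO}) and (\ref{EQ_GBOUND}) concern moments without cuts at the model scale. They support the common origin of the Collins and dihadron effects suggested in Ref.~\cite{COMPASS}, but they do not directly predict the asymmetries measured there.

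\end{document}
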